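\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\gfr}{\mathfrak{g}}
\newcommand{\hfr}{\mathfrak{h}}
\newcommand{\afr}{\mathfrak{a}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\rs}{\mathrm{rs}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Res}{\mathrm{Res}}
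\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\spec}{\mathrm{Spec}\,}

\begin{document}

\title{On a question of Gromov and moduli of bundles on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective curve of genus $g\geq 2$ over an algebraically closed field of characteristic zero. Let $M^{\rs}$ be the moduli space of stable vector bundles on $X$ of any rank and any fixed determinant, or of regularly stable principal bundles under an almost simple group. We prove that $M^{\rs}$ is algebraically elliptic in the sense of Gromov, and that it remains so after any closed subset of codimension at least two is removed. The only exception, where ellipticity fails, is type $A_1$ with even degree in genus two. The sprays are made of Hecke modifications along a finite \'etale multisection. The same construction shows that, for $g\geq3$ and coprime rank and degree, every form of the moduli space over a field of characteristic zero is unirational as soon as it has a rational point.
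\end{abstract}
\maketitle

\small
\tableofcontents
\normalsize

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero and let $X$ be a smooth projective curve over $k$ of genus $g\geq2$. Let $M$ be either the moduli space $M_X(r,L)$ of semistable vector bundles of rank $r\geq 2$ and determinant $L$, or a connected component of the moduli space of semistable principal bundles under an almost simple group $G$. Let $M^{\rs}\subset M$ be the locus of stable bundles whose automorphisms are all central. For $g\geq3$ this is the smooth locus of $M$ (\cite{nr69}, \cite{bh2}).

A {\em spray} on a smooth variety $U$ is a vector bundle $F\to U$ with a morphism $s:F\to U$ which is the identity on the zero section. One calls $U$ {\em (algebraically) elliptic} if it has a spray such that $s:F_u\to U$ is smooth at the origin for every $u\in U$. An elliptic variety is unirational. Gromov \cite[\S3.5]{gromov} asked for the converse for complete varieties; see \cite[Question 4.1]{zaidenberg}. Even the weaker question, whether a unirational variety has a rationally defined spray which dominates at a general point, is open \cite{km}. The spaces $M$ are classical examples of unirational varieties whose rationality is not known in general.

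The purpose of this paper is to decide when $M^{\rs}$ is elliptic. We prove (see Theorem \ref{main1}) that {\em every open subset of $M^{\rs}$ whose complement has codimension at least two is elliptic, unless $g=2$, the group has type $A_1$ and the degree is even. In that case $M^{\rs}$ is not elliptic.} Outside this case, it follows that $M^{\rs}$ is the image of an affine space, and that the weaker question has a positive answer for every smooth model of $M$ (see Corollary \ref{consequences}). We do not prove that a projective desingularization of a singular $M$ is elliptic along its exceptional locus.

In \cite{akz}, Arzhantsev, Kaliman and Zaidenberg proved that complete uniformly rational varieties are elliptic. In \cite{banecki}, Banecki extended this to smooth projective retract rational varieties. Together with the rationality theorem of King and Schofield \cite{ks}, his result covers $M_X(r,L)$ itself when $r$ and $\deg L$ are coprime. Beyond retract rationality, ellipticity has been established for particular families, such as cubic hypersurfaces \cite{kzcubic}, quartic double spaces \cite{dkz} and certain double covers of $(\PP^1)^3$ \cite{dkz2}. For non-complete varieties the main source of sprays has been actions of the additive group on affine charts \cite{zaidenberg}. Our proof needs no rationality, completeness or group action.

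It uses instead the Hecke curves of Narasimhan and Ramanan \cite{nr78}; for Hecke modifications of principal bundles see \cite{bs} and \cite{wong}. There are two difficulties. First, a Hecke curve through a bundle $E$ cannot in general be chosen as a rational function of $E$. For $M_X(r,L)$ such a choice would give a Poincar\'e bundle over an open set, and by Ramanan \cite{ramanan} there is none in the non-coprime case. Secondly, a Hecke curve through a special bundle may leave the stable locus. We meet the first difficulty by choosing the Hecke data over a finite \'etale cover, in such a way that conjugate data lie over {\em distinct} points of $X$. Modifications at distinct points commute, so they can all be performed at once, and the result is defined over the base. This is in the spirit of Koll\'ar's combs with Galois conjugate teeth \cite{kollar}, but no smoothing is required. The parameter space is a form of $(\PP^1)^m$. We show that it is smooth over the moduli stack in codimension one (see Theorem \ref{smooth}), and this removes the second difficulty. The device of using complete rational curves to avoid a closed set uniformly in a family comes from \cite{gromov} and \cite{akz}.

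In the last section we work over an arbitrary field $K$ of characteristic zero. It is an open problem whether a smooth projective geometrically rational variety with a $K$-point is $K$-unirational. We prove (see Theorem \ref{main2}) that {\em this holds for every $K$-form of $M_X(r,L)$ with $g\geq3$ and $r$ prime to $\deg L$}. For $g=r=2$ the moduli space is an intersection of two quadrics, and for those see \cite{css}. The rationality of untwisted moduli spaces over non-closed fields is studied by Hoffmann \cite{hoffmann}, and the relation between forms and twisted sheaves by Lieblich \cite{lieblich}.

\section{Group theoretical data}\label{group}

Let $G$ be a split almost simple group over $\QQ$, with centre $Z$, adjoint group $G_{\ad}$ and Lie algebra $\gfr$. We keep these names after base change. Fix a split maximal torus and a Borel subgroup containing it. Let $B\subset G_{\ad}$ be the image of the Borel subgroup, and let $N^-\subset G$ be the unipotent radical of the opposite one.

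Let $\theta$ be the highest root and $\iota:\SL_2\to G$ a corresponding homomorphism. Put $u_\theta(t)=\iota\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$, and let $e\in\gfr$ be the derivative of $u_\theta$ at $0$. We shall use two standard facts.
\begin{enumerate}
\item[(G1)] The vectors $\Ad(n)e$, $n\in N^-$, span $\gfr$. Indeed $\gfr$ is irreducible and $e$ is a highest weight vector.
\item[(G2)] The matrix coefficients of $\Ad\circ\iota$ are polynomials of degree at most two in the entries of $\SL_2$. Indeed $|\langle\alpha,\theta^\vee\rangle|\leq2$ for every root $\alpha$.
\end{enumerate}

Let $\Gr$ be the affine Grassmannian. Its $R$-points are the $G$-torsors on $\spec R[\![z]\!]$ with a trivialization over $R(\!(z)\!)$. The homomorphism
\begin{equation}\label{iotaz}
\iota_z\begin{pmatrix}a&b\\c&d\end{pmatrix}=\iota\begin{pmatrix}a&bz^{-1}\\cz&d\end{pmatrix}
\end{equation}
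from $\SL_2$ to the loop group sends the lower triangular matrices into the stabilizer of the base point of $\Gr$. It therefore induces a morphism
\begin{equation}\label{heckeline}
\gamma:\PP^1\longrightarrow\Gr,\qquad \gamma(t)=u_\theta(t/z)\cdot\gamma(0)\quad\text{for } t\in\bA^1,
\end{equation}
where $\gamma(0)$ is the base point. This is the local model of a Hecke curve.

For a $G_{\ad}$-torsor $P$ on a scheme, we write ${}^PG=P\times^{G_{\ad}}G$ for the associated inner form of $G$, and $\ad\,P$ for its Lie algebra.

\section{Moduli stacks and sprays}

\subsection{The moduli stacks} We treat the following two cases together.
\begin{enumerate}
\item[(a)] $G=\SL_r$, and $\cM$ is the stack of vector bundles $E$ of rank $r$ on $X$ with an isomorphism $\det E\simeq L$.
\item[(b)] $\cM$ is a connected component of the stack of principal $G$-bundles on $X$.
\end{enumerate}
In both cases $\cM$ is smooth and connected. A family $E$ in $\cM$ has an associated $G_{\ad}$-torsor $P(E)$, and its sheaf of automorphisms is ${}^{P(E)}G$. First order deformations of a bundle $E$ are classified by $H^1(X,\ad\,P(E))$.

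Let $\cM^{\rs}\subset\cM$ be the open substack of stable objects with automorphism group $Z$; in case (a) these are all the stable bundles. Its coarse space $M^{\rs}$ is a smooth quasi-projective variety, and $\cM^{\rs}\to M^{\rs}$ is a gerbe banded by $Z$ (see \cite{bh}). Since $Z$ acts trivially on $P(E)$, the torsors $P(E)$ descend to a $G_{\ad}$-torsor $\cP$ on $X\times M^{\rs}$. Thus, for a family $E$ in $\cM^{\rs}$, the torsor $P(E)$ is canonically the pull-back of $\cP$, compatibly with isomorphisms of families.

We call $\cM$ {\em exceptional} if $g=2$, $G$ has type $A_1$, and the torsors $P(E)$ come from vector bundles of even degree. The following estimate is well known (\cite[Theorem II.6]{faltings}, \cite[Lemma 2.1]{bh}). We recall the argument in order to have the exact range.

\begin{lem}\label{codim}
If $\cM$ is not exceptional, then $\cM-\cM^{\rs}$ has codimension at least two.
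\end{lem}
\begin{proof}
Let $H\subset G_{\ad}$ be a closed subgroup with Lie algebra $\hfr$. Consider the stack of pairs $(E,F)$, where $F$ is a reduction of $P(E)$ to $H$. It is representable over $\cM$, and by Riemann--Roch its dimension at $(E,F)$ is $\dim\cM-c$, where
\[
c=(g-1)\dim(\gfr/\hfr)-\deg F(\gfr/\hfr).
\]
Let $E$ be a geometric generic point of a component of $\cM-\cM^{\rs}$. It suffices to find a reduction with $c\geq2$.

If $E$ is not stable, it has a reduction to a proper parabolic subgroup with $\deg F(\gfr/\hfr)\leq0$. Then $c\geq2$, unless $g=2$, $\dim(\gfr/\hfr)=1$ and the degree is zero. These three conditions force $\cM$ to be exceptional.

If $E$ is stable, its automorphism group is finite and contains a non-central element. The conjugacy class of this element in $G$ is constant along $X$. Hence $P(E)$ reduces to the centralizer $H$ of a non-central element of finite order. The $H$-module $\gfr/\hfr$ is self-dual of dimension at least two. So $\deg F(\gfr/\hfr)=0$ and $c\geq2$.
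\end{proof}

\subsection{Twisting} Let $E$ be a family in $\cM$ and $Q$ a torsor under its sheaf of automorphisms ${}^{P(E)}G$. We write $Q*E$ for the twist of $E$ by $Q$. For a single bundle $E$, the functor $Q\mapsto Q*E$ identifies the neutral component of the stack of ${}^{P(E)}G$-torsors on $X$ with $\cM$. The next lemma lets us twist over the coarse space, where there may be no family $E$.

\begin{lem}\label{twist}
Let $U\subset M^{\rs}$ be open, with inverse image $\cU\subset\cM^{\rs}$. Let $S\to U$ be a morphism and $P$ the pull-back of $\cP$ to $X\times S$. Let $\Pi$ be an $S$-scheme and $Q$ a ${}^PG$-torsor on $X\times\Pi$. Then there are an open subscheme $\Pi^\circ\subset\Pi$ and a morphism $f:\Pi^\circ\to U$ with the following property.

If $R$ is an $S$-scheme and $E\in\cU(R)$ lifts $R\to U$, then $\Pi^\circ\times_SR$ is the locus in $\Pi\times_SR$ where $Q*E$ lies in $\cU$, and there $f$ induces the classifying morphism of $Q*E$.
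\end{lem}
\begin{proof}
Since $\cU\to U$ is a gerbe, two lifts $E,E'$ of $R\to U$ are isomorphic \'etale locally on $R$. Any such isomorphism induces the identity of $P$, so it is ${}^PG$-equivariant and induces an isomorphism $Q*E\simeq Q*E'$. The open subset of $\Pi\times_SR$ and the classifying morphism are therefore independent of the lift. A lift exists over an \'etale cover $S'\to S$. Applying the independence to $R=S'\times_SS'$, we see that the open subset and the morphism descend from $S'$ to $S$. Applying it to $R\times_SS'$ gives the stated property for every $R$.
\end{proof}

\subsection{A criterion for ellipticity} We need two results on sprays over a smooth $k$-variety $U$; see \cite[\S1]{zaidenberg} for an exposition.

The first is Gromov's localization lemma \cite[3.5.B]{gromov}. Let $U_0\subset U$ be the complement of a divisor, and let $s:U_0\times\bA^n\to U$ be a morphism with $s(v,0)=v$. Then there is a spray on $U$ whose restriction over $U_0$ is isomorphic to $s$.

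The second is the theorem of Kaliman and Zaidenberg \cite{kz}. If $U$ has finitely many sprays whose fibrewise derivatives along the zero section together span the tangent space at every point, then $U$ is elliptic.

\begin{lem}\label{criterion}
Suppose that every closed point $u\in U$ has an affine open neighbourhood $U_0$ and morphisms $s_1,\dots,s_m:U_0\times\bA^1\to U$ such that $s_i(v,0)=v$ and the vectors $\frac{\partial s_i}{\partial\lambda}(u,0)$ span $T_uU$. Here $\lambda$ is the coordinate on $\bA^1$. Then $U$ is elliptic.
\end{lem}
\begin{proof}
The complement of $U_0$ is a divisor, possibly empty, so the $s_i$ extend to sprays on $U$. Their derivatives span the tangent spaces on a neighbourhood of $u$. Finitely many such neighbourhoods cover $U$.
\end{proof}

\section{Hecke modifications along a multisection}\label{hecke}

In this section and the next we use the following setting. Let $K$ be a field of characteristic zero, and $X$ a smooth projective geometrically connected curve over $K$. Let $A$ be a noetherian local $K$-algebra with residue field $\kappa$. Put $S=\spec A$ and $X_S=X\times_KS$, and let $P$ be a $G_{\ad}$-torsor on $X_S$. A bar denotes base change to an algebraic closure $\bar\kappa$ of $\kappa$. We stress that $A$ is not assumed to be henselian.

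\subsection{Multisections which split the torsor}

\begin{lem}\label{multisection}
There are closed subschemes $T\subset X_S$, finite \'etale over $S$ and of arbitrarily large degree, such that $P|_T$ is trivial.
\end{lem}
\begin{proof}
The flag bundle $Y=P/B$ is smooth and projective over $X_S$, hence over $S$. Let $d$ be its relative dimension over $S$. Embed $Y$ in some $\PP^N_S$. After a Veronese embedding, the degree $m$ of $\bar Y$ is as large as we wish.

Consider $d$-tuples of linear forms over $\bar\kappa$. By Bertini's theorem, a general tuple cuts $\bar Y$ transversally in $m$ points. We claim that these points have distinct images in $\bar X$. The pairs of distinct points of $\bar Y$ with the same image in $\bar X$ form a variety of dimension $2d-1$. Vanishing at such a pair imposes $2d$ independent linear conditions on the tuple. So a general tuple vanishes at no such pair, as claimed.

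Since $\kappa$ is infinite, there is a tuple over $\kappa$ with both properties. Lift it to $A$, and let $T\subset Y$ be its zero scheme. By the Jacobian criterion, $T\to S$ is \'etale along the closed fibre. As it is proper and $S$ is local, it is finite \'etale of degree $m$. The finite morphism $T\to X_S$ is a closed immersion on the closed fibre, hence a closed immersion by Nakayama's lemma.

Finally, the inclusion $T\subset Y$ is a reduction of $P|_T$ to $B$. The scheme $T$ is affine and semilocal, and $B$ is an iterated extension of copies of $\GG_m$ and $\GG_a$. So every $B$-torsor on $T$ is trivial.
\end{proof}

\subsection{The family of modifications}\label{family} Let $T=\spec A'$ be as in Lemma \ref{multisection}, of degree $m$. It is a relative Cartier divisor. Being semilocal, it has an equation $z$ on an affine neighbourhood in $X_S$. Since $A'$ is \'etale over $A$, the completion of $X_S$ along $T$ has coordinate ring $A'[\![z]\!]$. More generally, for an $A$-algebra $R$, the completion of $X_R$ along $T_R$ has coordinate ring $(A'\otimes_AR)[\![z]\!]$.

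By smoothness, a trivialization of $P|_T$ extends to $A'[\![z]\!]$. We fix one. It identifies ${}^PG$ with $G$ over this ring. A point of $\Gr(A'\otimes_AR)$ is then a ${}^PG$-torsor on the completion along $T_R$, trivialized away from $T_R$. Glue it to the trivial torsor on $X_R-T_R$ by the lemma of Beauville and Laszlo (\cite{bl}; see \cite[\S2.2]{bc} for torsors under flat affine group schemes). This gives a ${}^PG$-torsor on $X_R$, functorially in $R$.

Consider the Weil restriction
\begin{equation}
\Pi=\Res_{T/S}\,\PP^1_T .
\end{equation}
It is a smooth projective $S$-scheme with $\Pi(R)=\PP^1(A'\otimes_AR)$, and $0\in\PP^1$ defines a section $o:S\to\Pi$. Choose $n\in N^-(A')$. With $\gamma$ as in \eqref{heckeline}, we apply the gluing to the maps
\[
\Pi(R)\longrightarrow\Gr(A'\otimes_AR),\qquad t\longmapsto n\cdot\gamma(t).
\]
We obtain {\em a ${}^PG$-torsor $Q$ on $X\times_K\Pi$ which is trivial along $o$}.

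Over $\bar\kappa$ this reads as follows. The scheme $\bar T$ consists of distinct points $x_1,\dots,x_m$ of $\bar X$. At $x_j$ we have a local coordinate $z_j$, a formal trivialization of $\bar P$, and an element $n_j\in N^-(\bar\kappa)$. Moreover $\bar\Pi=(\PP^1)^m$. For $t=(t_1,\dots,t_m)$, the torsor $Q_t$ is the trivial torsor modified at each $x_j$ by $n_j\cdot\gamma(t_j)$. We denote by
\begin{equation}\label{h}
h:(\PP^1)^m\longrightarrow\cB
\end{equation}
the classifying morphism to the smooth stack $\cB$ of ${}^{\bar P}G$-torsors on $\bar X$.

\section{The Kodaira--Spencer map}\label{ks}

Put $\afr=\ad\,\bar P$ and $e_j=\Ad(n_j)e$. We view $e_j/z_j$ as a principal part of $\afr$ at $x_j$. For $i\neq j$ it defines a class $[e_j/z_j]\in H^1(\bar X,\afr(-2x_i))$.

\begin{lem}\label{span}
One can choose $T$ and $n$ so that, for each $i$, the classes $[e_j/z_j]$ with $j\neq i$ span $H^1(\bar X,\afr(-2x_i))$.
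\end{lem}
\begin{proof}
For $x\in\bar X$ put $W_x=H^0(\bar X,\afr^\vee\otimes\omega_{\bar X}(2x))$. There are positive integers $a,b$, independent of $x$, such that $\dim W_x\leq a$ and a non-zero element of $W_x$ has at most $b$ zeros. For the second bound, note that the degrees of line subbundles of $\afr^\vee\otimes\omega_{\bar X}$ are bounded above. Choose $T$ of degree $m\geq a+b+1$.

Fix $i$. By Serre duality, the required condition for $i$ says that no non-zero $\phi\in W_{x_i}$ satisfies
\begin{equation}\label{vanish}
\langle\phi(x_j),e_j\rangle=0
\end{equation}
for all $j\neq i$. This is an open condition on $(n_1,\dots,n_m)\in(N^-)^m$. We show that it can be met by choosing the $n_j$ one at a time.

Suppose that $n_j$ has been chosen for fewer than $a$ indices $j\neq i$, and that some $\phi\neq0$ satisfies \eqref{vanish} for these indices. At least $b+1$ indices $j\neq i$ are still unused, so $\phi(x_j)\neq0$ for one of them. By (G1) we can choose $n_j$ so that $\langle\phi(x_j),e_j\rangle\neq0$. This lowers the dimension of the space of solutions. After at most $a$ steps that space is zero.

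The $m$ conditions together thus define a dense open subset of $(N^-)^m_{\bar\kappa}$. The variety $(N^-)^m_{\bar\kappa}$ is the base change of $\Res_{T_\kappa/\kappa}N^-$, which is an affine space over the infinite field $\kappa$. So the open subset contains a point of $N^-(A'\otimes_A\kappa)$. Since $N^-$ is an affine space, this point lifts to $n\in N^-(A')$.
\end{proof}

From now on $T$ and $n$ are as in Lemma \ref{span}.

\begin{thm}\label{smooth}
The morphism $h$ of \eqref{h} is smooth outside a closed subset $\Sigma\subset(\PP^1)^m$ which has codimension at least two and does not contain the origin $o$.
\end{thm}
\begin{proof}
Both source and target are smooth. So $h$ is smooth at $t$ exactly when the Kodaira--Spencer map
\[
T_t(\PP^1)^m\longrightarrow H^1(\bar X,\ad\,Q_t)
\]
is surjective. Let $\Sigma$ be the closed set where this fails. Let $\ell_i\simeq\PP^1$ be the complete coordinate line through $o$, given by $t_j=0$ for all $j\neq i$. We claim that $\Sigma\cap\ell_i=\emptyset$.

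Let $t\in\ell_i$. The torsor $Q_t$ is a modification of the trivial torsor at $x_i$ alone. So $\ad\,Q_t$ coincides with $\afr$ away from $x_i$. Its completed stalk at $x_i$ is the lattice $\Ad(y)\,\gfr[\![z_i]\!]$, where $y=n_i\,\iota_{z_i}(\sigma)$ for some $\sigma\in\SL_2(\bar\kappa)$. By (G2) and \eqref{iotaz}, the matrix $\Ad(y^{-1})$ has a pole of order at most two. Hence the lattice contains $z_i^2\,\gfr[\![z_i]\!]$. We get an inclusion $\afr(-2x_i)\subset\ad\,Q_t$ with torsion cokernel, and therefore a surjection
\begin{equation}\label{surj}
H^1(\bar X,\afr(-2x_i))\longrightarrow H^1(\bar X,\ad\,Q_t).
\end{equation}

For $j\neq i$, moving $t_j$ from $0$ to $\epsilon$, with $\epsilon^2=0$, reglues $Q_t$ at $x_j$ by
\[
n_j\,u_\theta(\epsilon/z_j)\,n_j^{-1}=1+\epsilon\,e_j/z_j .
\]
So, up to sign, the Kodaira--Spencer class of $\partial/\partial t_j$ at $t$ is the image of $[e_j/z_j]$ under \eqref{surj}. By Lemma \ref{span} these classes span, which proves the claim.

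In particular $o\notin\Sigma$. A non-zero effective divisor on $(\PP^1)^m$ has positive degree on one of the lines $\ell_i$, and so meets that line. Hence $\Sigma$ contains no divisor.
\end{proof}

We now produce rational curves in $\Pi$ which are defined over $S$.

\begin{prop}\label{curves}
Let $W\subset(\PP^1)^m_{\bar\kappa}$ be a closed subset of codimension at least two which does not contain $o$. There are $S$-morphisms $\rho_1,\dots,\rho_m:\PP^1_S\to\Pi$ with $\rho_i(0)=o$ such that:
\begin{enumerate}
\item each $\bar\rho_i$ avoids $W$, and has degree one on every factor of $(\PP^1)^m$;
\item the derivatives of the $\bar\rho_i$ at $0$ form a basis of $T_o(\PP^1)^m$.
\end{enumerate}
\end{prop}
\begin{proof}
An $S$-morphism $\PP^1_S\to\Pi$ is the same as a $T$-morphism $\PP^1_T\to\PP^1_T$. For $\alpha\in A'^\times$ and $\beta\in A'$, let $\rho_{\alpha,\beta}$ correspond to the automorphism
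\[
\lambda\longmapsto\frac{\lambda}{\alpha+\beta\lambda}.
\]
Then $\rho_{\alpha,\beta}(0)=o$. Write $\bar\alpha,\bar\beta\in\bar\kappa^m$ for the images of $\alpha,\beta$. The derivative of $\bar\rho_{\alpha,\beta}$ at $0$ is $(\bar\alpha_1^{-1},\dots,\bar\alpha_m^{-1})$.

On $\lambda\neq0$, use the coordinate $\mu=1/\lambda$ on the source and the coordinates $1/t_j$ on $(\PP^1-\{0\})^m=\bA^m$. There $\bar\rho_{\alpha,\beta}$ is the affine line $\mu\mapsto\mu\bar\alpha+\bar\beta$. It meets $W$ only if $\bar\beta=w-\mu\bar\alpha$ for some $w\in W\cap\bA^m$ and some $\mu$. Such pairs $(\bar\alpha,\bar\beta)$ lie in a closed subset of $\bA^{2m}$ of dimension at most $m+1+(m-2)<2m$.

The pairs coming from $A'^\times\times A'$ are Zariski dense in $\bA^{2m}$, since $\kappa$ is infinite and units of $A'\otimes_A\kappa$ lift to units of $A'$. So those which satisfy (1) are still dense. Their derivatives therefore lie in no hyperplane, and we can select $m$ of them which satisfy (2).
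\end{proof}

\section{Ellipticity of the moduli spaces}

We return to a curve $X$ of genus $g\geq2$ over the algebraically closed field $k$.

\begin{thm}\label{main1}
Suppose that $\cM$ is not exceptional. Let $U\subset M^{\rs}$ be an open subset whose complement has codimension at least two. Then $U$ is elliptic. In particular $M^{\rs}$ is elliptic.

If $\cM$ is exceptional, then $M^{\rs}$ is not elliptic.
\end{thm}
\begin{proof}
Suppose that $\cM$ is not exceptional, and let $\cU\subset\cM^{\rs}$ be the inverse image of $U$. By Lemma \ref{codim}, $\cM-\cU$ has codimension at least two.

Let $u\in U$ be a closed point, represented by a bundle $E$. Take $K=k$ and $S=\spec\cO_{U,u}$, and let $P$ be the pull-back of $\cP$ to $X\times S$. Sections \ref{hecke} and \ref{ks} give an $S$-scheme $\Pi$ and a ${}^PG$-torsor $Q$ on $X\times\Pi$. Lemma \ref{twist} then gives an open subscheme $\Pi^\circ\subset\Pi$ and a morphism
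\[
f:\Pi^\circ\longrightarrow U.
\]
Since $Q$ is trivial along $o$, this section lies in $\Pi^\circ$, and $f\circ o$ is the natural morphism $S\to U$.

Twisting $E$ identifies the neutral component of $\cB$ with $\cM$. Under this identification, $h$ is the morphism $t\mapsto Q_t*E$. By Lemma \ref{twist}, the closed fibre of $\Pi-\Pi^\circ$ is
\[
W=h^{-1}(\cM-\cU).
\]
By Theorem \ref{smooth}, $h$ is smooth outside $\Sigma$, so $W-\Sigma$ has codimension at least two. As $\Sigma$ has codimension at least two, so does $W$. Also $o\notin W$.

Let $\rho_1,\dots,\rho_m$ be given by Proposition \ref{curves}. The set $\rho_i^{-1}(\Pi-\Pi^\circ)$ is closed in $\PP^1_S$ and misses the closed fibre. Since $\PP^1_S$ is proper over the local scheme $S$, this set is empty. Thus $f\circ\rho_i$ is a morphism $\PP^1_S\to U$. These morphisms spread out to an affine open neighbourhood $U_0$ of $u$, and we obtain
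\begin{equation}\label{sprays}
s_i:U_0\times\PP^1\longrightarrow U,\qquad s_i(v,0)=v\quad(1\leq i\leq m).
\end{equation}

On the closed fibre, the differential of $f$ at $o$ is the Kodaira--Spencer map to $T_uU=H^1(X,\ad\,P(E))$. It is surjective because $o\notin\Sigma$. By Proposition \ref{curves}(2), the vectors $\frac{\partial s_i}{\partial\lambda}(u,0)$ therefore span $T_uU$. Lemma \ref{criterion} shows that $U$ is elliptic.

Now let $\cM$ be exceptional. An elliptic threefold admits a dominant morphism from an affine space, and hence, by restriction to a suitable linear subspace, from $\bA^3$. If $G=\SL_2$, then $M^{\rs}$ is the complement in $\PP^3$ of a Kummer quartic $D$ \cite{nr69}. Blowing up the sixteen nodes gives a log resolution of $(\PP^3,D)$ on which the strict transform of $D$ is anticanonical. So $\PP^3-D$ carries a non-zero logarithmic $3$-form. Such a form would pull back to a non-zero logarithmic $3$-form on $\bA^3$, and there is none.

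If $G=\PGL_2$, then $M^{\rs}$ is the quotient of an open subset of $\PP^3-D$ by a free action of the $2$-torsion of the Jacobian. A dominant morphism from $\bA^3$ would lift to this finite \'etale cover, which is again impossible.
\end{proof}

\begin{Cor}\label{consequences}
Let $U$ be as in the first part of Theorem \ref{main1}.
\begin{enumerate}
\item There is a surjective morphism $\bA^{\dim U+1}\to U$.
\item Let $k=\CC$. Every continuous map from a Stein manifold to $U$ is homotopic to a holomorphic map. Every holomorphic map to $U$ from a neighbourhood of a compact convex set in $\CC^n$ is a uniform limit, on that set, of algebraic morphisms $\CC^n\to U$.
\item Let $Y$ be any smooth variety birational to $M$. There is a rational map $s:Y\times\bA^N\dashrightarrow Y$ such that, for general $y\in Y$, it is defined at $(y,0)$, we have $s(y,0)=y$, and $s(y,\cdot)$ is smooth at $0$.
\end{enumerate}
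\end{Cor}
\begin{proof}
Statements (1) and (2) hold for all elliptic varieties. The first is due to Kusakabe \cite{kusakabe}; for the second see \cite{gromov} and \cite[Corollary 6.15.2]{forstneric}. For (3), restrict a dominating spray of $U$ to a common open subset of $U$ and $Y$ over which its vector bundle is trivial.
\end{proof}

\begin{Cor}
For all $g\geq2$, all $r\geq2$ and all $L$, the smooth locus of $M_X(r,L)$ is elliptic.
\end{Cor}
\begin{proof}
By \cite{nr69}, the smooth locus is $M^{\rs}$ in the non-exceptional cases and $\PP^3$ in the exceptional one.
\end{proof}

\section{For $K$ not algebraically closed}

Let $K$ be a field of characteristic zero, with algebraic closure $k$. In this section $G=\SL_r$ and $M=M_X(r,L)$, where $X$ is a curve over $k$ of genus $g\geq3$ and $\deg L$ is prime to $r$. So $M=M^{\rs}$ is smooth and projective. A {\em $K$-form} of $M$ is a $K$-variety $V$ with an isomorphism $V_k\simeq M$. We do not assume that $X$ or $L$ is defined over $K$, nor that $V$ has any modular interpretation.

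\subsection{Isomorphisms of moduli spaces} We recall three results. They are proved over $\CC$, and the Lefschetz principle lets us use them over $k$.
\begin{enumerate}
\item[(i)] The variety $M$ determines the curve $X$ \cite{nr75}.
\item[(ii)] The K\"unneth component of $c_2(\ad\,\cP)$ in $H^1(X)\otimes H^3(M)$ gives an isomorphism $H_1(X,\QQ)\simeq H^3(M,\QQ)$ \cite{nr75}.
\item[(iii)] Every automorphism of $M$ has the form $E\mapsto\tau_*E\otimes\xi$ or, if $r$ divides $2\deg L$, the form $E\mapsto\tau_*E^\vee\otimes\xi$. Here $\tau$ is an automorphism of $X$ and $\xi$ is a line bundle (\cite{kp}; see also \cite{hr}).
\end{enumerate}

\begin{lem}\label{iso}
Let $M'=M_{X'}(r,L')$ with $\deg L'=\deg L$, and let $\cP'$ be its universal $\PGL_r$-torsor. Every isomorphism $\varphi:M'\to M$ has the form $E\mapsto\tau_*E\otimes\xi$ for a unique isomorphism $\tau:X'\to X$ and some line bundle $\xi$. Moreover $\tau\times\varphi$ lifts uniquely to an isomorphism of torsors $\tilde\varphi:\cP'\to\cP$.
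\end{lem}
\begin{proof}
By (i) and the divisibility of the Jacobian, there is at least one isomorphism $M'\to M$ of the stated form. By (iii) they all have this form. Indeed the dual can occur only for $r=2$, and then $E^\vee\simeq E\otimes L^{-1}$. Tensoring by $\xi$ does not change the associated $\PGL_r$-torsor, so we get a lift $\tilde\varphi$.

Two choices of $\tau$ differ by an automorphism $\tau_0$ of $X$ with $(\tau_0\times1)^*\cP\simeq\cP$. By (ii), $\tau_0$ acts trivially on the first cohomology of $X$. As $g\geq2$, it is the identity.

By Lemma \ref{codim} for $\PGL_r$, the torsor $P(E)$ has no non-trivial automorphism for general $E\in M$. Hence $\cP$ has none, and $\tilde\varphi$ is unique.
\end{proof}

\subsection{Unirationality of forms}

\begin{thm}\label{main2}
Let $V$ be a $K$-form of $M$ and let $v\in V(K)$. Then $V$ is unirational over $K$; in particular $V(K)$ is Zariski dense. Moreover there is a $K$-morphism $c:\PP^1\to V$ with $c(0)=v$ and $c^*T_V$ ample.
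\end{thm}
\begin{proof}
For $\sigma\in\Gal(k/K)$, the conjugate ${}^\sigma M$ is the moduli space attached to $({}^\sigma X,{}^\sigma L)$. The form $V$ gives isomorphisms $\varphi_\sigma:{}^\sigma M\to M$ satisfying the cocycle condition. Let $\tau_\sigma$, $\xi_\sigma$ and $\tilde\varphi_\sigma$ be given by Lemma \ref{iso}. By uniqueness, the $\tau_\sigma$ and the $\tilde\varphi_\sigma$ also satisfy the cocycle condition.

The curve $X$, the bundle $L$ and the isomorphism $V_k\simeq M$ are defined over a finite extension of $K$. Again by uniqueness, over that extension our cocycles are the canonical ones. So they are Galois descent data. They are effective, since $X$ is projective and $\cP$ is affine over $X\times M$. We obtain a curve $X_0$ over $K$ and a $\PGL_r$-torsor $\cP_0$ on $X_0\times V$, which become $X$ and $\cP$ over $k$.

Apply Sections \ref{hecke} and \ref{ks} to $X_0$, with $S=\spec K$ and $P=\cP_0|_{X_0\times v}$. We get a $K$-variety $\Pi=\Res_{T/K}\PP^1$ and a ${}^PG$-torsor $Q$ on $X_0\times\Pi$. The variety $\Pi$ is $K$-rational, since it contains the affine space $\Res_{T/K}\bA^1$ as an open subset.

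Let $E$ be the stable bundle on $X$ corresponding to $v$. Let $\Pi^\circ\subset\Pi_k$ be the open set where $Q_t*E$ is stable, and let $f:\Pi^\circ\to M$ be the classifying morphism. We show that $f$ is defined over $K$.

As $v$ is a $K$-point, there is an isomorphism $\tau_{\sigma*}({}^\sigma E)\otimes\xi_\sigma\simeq E$, unique up to a scalar. By the construction of $\tilde\varphi_\sigma$, it induces the descent datum of $P$, and hence that of ${}^PG$. Since $Q$ is defined over $K$, it follows that for every $t\in\Pi(k)$
\[
\tau_{\sigma*}\bigl({}^\sigma(Q_t*E)\bigr)\otimes\xi_\sigma\;\simeq\;\bigl(\tau_{\sigma*}{}^\sigma(Q_t)\bigr)*\bigl(\tau_{\sigma*}({}^\sigma E)\otimes\xi_\sigma\bigr)\;\simeq\;Q_{\sigma(t)}*E .
\]
Thus $\Pi^\circ$ is Galois stable, and $f(\sigma(t))=\sigma(f(t))$ in $V(k)$ for $t\in\Pi^\circ(k)$. So $\Pi^\circ$ and $f$ descend to $K$.

By Theorem \ref{smooth}, $f$ is smooth at $o$, and hence dominant. This proves that $V$ is unirational over $K$.

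As in the proof of Theorem \ref{main1}, the closed set $W=\Sigma\cup(\Pi_k-\Pi^\circ)$ has codimension at least two and does not contain $o$. Let $\rho=\rho_1$ be given by Proposition \ref{curves}, and put $c=f\circ\rho$. Then $c(0)=v$. Since $f$ is smooth along the image of $\rho$, the bundle $c^*T_V$ is a quotient of $\rho^*T_\Pi$. Over $k$ the latter is $\cO(2)^{\oplus m}$, so $c^*T_V$ is ample.
\end{proof}

\begin{thebibliography}{DKZ26b}

\bibitem[AKZ24]{akz} I. Arzhantsev, S. Kaliman and M. Zaidenberg, {\em Varieties covered by affine spaces, uniformly rational varieties and their cones}, Adv. Math. 437 (2024), 109449.

\bibitem[BS15]{bs} V. Balaji and C. S. Seshadri, {\em Moduli of parahoric $\mathcal G$-torsors on a compact Riemann surface}, J. Algebraic Geom. 24 (2015), 1--49.

\bibitem[Ban24]{banecki} J. Banecki, {\em Retract rational varieties are uniformly retract rational}, arXiv:2411.17892.

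\bibitem[BL95]{bl} A. Beauville and Y. Laszlo, {\em Un lemme de descente}, C. R. Acad. Sci. Paris S\'er. I Math. 320 (1995), 335--340.

\bibitem[BH12a]{bh} I. Biswas and N. Hoffmann, {\em Poincar\'e families of $G$-bundles on a curve}, Math. Ann. 352 (2012), 133--154.

\bibitem[BH12b]{bh2} I. Biswas and N. Hoffmann, {\em A Torelli theorem for moduli spaces of principal bundles over a curve}, Ann. Inst. Fourier 62 (2012), 87--106.

\bibitem[B\v{C}22]{bc} A. Bouthier and K. \v{C}esnavi\v{c}ius, {\em Torsors on loop groups and the Hitchin fibration}, Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022), 791--864.

\bibitem[CSS87]{css} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc and P. Swinnerton-Dyer, {\em Intersections of two quadrics and Ch\^atelet surfaces I}, J. Reine Angew. Math. 373 (1987), 37--107.

\bibitem[DKZ26a]{dkz} A. Dvorsky, S. Kaliman and M. Zaidenberg, {\em Algebraic ellipticity of quartic double spaces}, arXiv:2610.07260.

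\bibitem[DKZ26b]{dkz2} A. Dvorsky, S. Kaliman and M. Zaidenberg, {\em Algebraic ellipticity of double covers of $(\mathbf P^1)^3$}, arXiv:2611.04983.

\bibitem[Fal93]{faltings} G. Faltings, {\em Stable $G$-bundles and projective connections}, J. Algebraic Geom. 2 (1993), 507--568.

\bibitem[For17]{forstneric} F. Forstneri\v{c}, {\em Stein manifolds and holomorphic mappings}, 2nd ed., Springer, 2017.

\bibitem[Gro89]{gromov} M. Gromov, {\em Oka's principle for holomorphic sections of elliptic bundles}, J. Amer. Math. Soc. 2 (1989), 851--897.

\bibitem[Hof07]{hoffmann} N. Hoffmann, {\em Rationality and Poincar\'e families for vector bundles with extra structure on a curve}, Int. Math. Res. Not. (2007); arXiv:math/0511656.

\bibitem[HR04]{hr} J.-M. Hwang and S. Ramanan, {\em Hecke curves and Hitchin discriminant}, Ann. Sci. \'Ec. Norm. Sup\'er. 37 (2004), 801--817.

\bibitem[KZ24]{kz} S. Kaliman and M. Zaidenberg, {\em Gromov ellipticity and subellipticity}, Forum Math. 36 (2024); arXiv:2301.03058.

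\bibitem[KZ]{kzcubic} S. Kaliman and M. Zaidenberg, {\em Algebraic Gromov's ellipticity of cubic hypersurfaces}, Proc. Steklov Inst. Math.

\bibitem[KS99]{ks} A. King and A. Schofield, {\em Rationality of moduli of vector bundles on curves}, Indag. Math. 10 (1999), 519--535.

\bibitem[Kol99]{kollar} J. Koll\'ar, {\em Rationally connected varieties over local fields}, Ann. of Math. 150 (1999), 357--367.

\bibitem[KP95]{kp} A. Kouvidakis and T. Pantev, {\em The automorphism group of the moduli space of semi stable vector bundles}, Math. Ann. 302 (1995), 225--268.

\bibitem[Kus22]{kusakabe} Y. Kusakabe, {\em Surjective morphisms onto subelliptic varieties}, arXiv:2212.06412.

\bibitem[KM26]{km} Y. Kusakabe and T. Miyazaki, {\em Meromorphic approximation of holomorphic maps into algebraically elliptic projective varieties}, arXiv:2610.32384.

\bibitem[Lie09]{lieblich} M. Lieblich, {\em Arithmetic aspects of moduli of sheaves on curves}, arXiv:0902.0482.

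\bibitem[NR69]{nr69} M. S. Narasimhan and S. Ramanan, {\em Moduli of vector bundles on a compact Riemann surface}, Ann. of Math. 89 (1969), 14--51.

\bibitem[NR75]{nr75} M. S. Narasimhan and S. Ramanan, {\em Deformations of the moduli space of vector bundles over an algebraic curve}, Ann. of Math. 101 (1975), 391--417.

\bibitem[NR78]{nr78} M. S. Narasimhan and S. Ramanan, {\em Geometry of Hecke cycles I}, in: C. P. Ramanujam, a tribute, Springer, 1978, 291--345.

\bibitem[Ram73]{ramanan} S. Ramanan, {\em The moduli spaces of vector bundles over an algebraic curve}, Math. Ann. 200 (1973), 69--84.

\bibitem[Won13]{wong} M. L. Wong, {\em Hecke modifications, wonderful compactifications and moduli of principal bundles}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 12 (2013), 309--367.

\bibitem[Zai24]{zaidenberg} M. Zaidenberg, {\em Algebraic Gromov ellipticity: a brief survey}, arXiv:2409.04776.

\end{thebibliography}

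\end{document}
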